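\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\BN}{\mathbb{B}_n}
\newcommand{\SN}{\mathbb{S}_n}
\newcommand{\grad}{\widetilde{\nabla}}
\newcommand{\lap}{\widetilde{\Delta}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Weighted inequalities for area integrals]
{A short proof of the sharp weighted inequalities for area integrals on the unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32A35; 32A50; 42B25.}
\keywords{Area integral; Muckenhoupt weight; Poisson integral; Green's formula.}

\begin{abstract}
We give a short proof of the theorem of Pang, Wang, Xu and Zhang on the sharp $A_p$ bound for the radial area integrals on the complex unit ball and on its converse. The upper bound comes from Green's formula for one superharmonic function and the Vitali covering lemma. It needs no sparse domination, no weak type estimate for a square function and no smoothness estimate for a kernel. The converse comes from an exact identity in which only radial derivatives occur. We also prove that the exponent in the upper bound is optimal in every dimension and for every $1<p<\infty$.
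\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the dependence of weighted bounds for the Lusin area integral on the $A_p$ characteristic of the weight. Weighted inequalities for area integrals go back to Segovia and Wheeden \cite{SW} on the disc and to Gundy and Wheeden \cite{GW} on Euclidean spaces. The optimal power of the characteristic is $\max\{1/2,1/(p-1)\}$. This was proved by Cruz-Uribe, Martell and P\'erez \cite{CMP} for the dyadic square function and by Lerner \cite{Le2} for the classical ones; see \cite{CJQW} for a recent martingale version. On the unit ball of $\mathbb{C}^n$, Petermichl and Wick \cite{PW} obtained an $L^2$ bound which is linear in the M\"obius invariant $A_2$ characteristic. The sharp $A_p$ bound on the ball is due to Pang, Wang, Xu and Zhang \cite{PWXZ}, and our purpose is to give a simpler proof of it.

Let $\BN$ and $\SN$ be the unit ball and the unit sphere of $\mathbb{C}^n$, with normalized measures $dv$ and $d\sigma$. Write $\av{f}_B=\sigma(B)^{-1}\int_Bf\,d\sigma$. For $1<p<\infty$, a weight $\omega$ (a positive integrable function on $\SN$) belongs to $A_p$ when
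$$[\omega]_{A_p}=\sup_B\av{\omega}_B\av{\omega^{-1/(p-1)}}_B^{p-1}<\infty,$$
where $B$ runs over the nonisotropic balls of Subsection \ref{metric}. Put $L^p_\omega=L^p(\omega\,d\sigma)$. The Poisson integral of $f\in L^1$ is
$$P[f](z)=\int_{\SN}P(z,\zeta)f(\zeta)\,d\sigma(\zeta),\qquad P(z,\zeta)=\frac{(1-|z|^2)^n}{|1-\langle z,\zeta\rangle|^{2n}}.$$
Let $R=\sum_iz_i\,\partial/\partial z_i$ and $\overline{R}=\sum_i\overline{z}_i\,\partial/\partial\overline{z}_i$. For $X\in\{R,\overline{R}\}$, $\alpha>1/2$ and $\zeta\in\SN$, set
\begin{gather*}
D_\alpha(\zeta)=\{z\in\BN:|1-\langle z,\zeta\rangle|<\alpha(1-|z|^2)\},\\
S^X_\alpha(u)(\zeta)=\left(\int_{D_\alpha(\zeta)}|Xu(z)|^2\frac{dv(z)}{(1-|z|^2)^{n-1}}\right)^{1/2}.
\end{gather*}
The result we prove is \cite[Theorem 1.1]{PWXZ}.

\begin{theorem}\label{Main}
Let $1<p<\infty$, $\omega\in A_p$ and $f\in L^p_\omega$. The following hold with constants $C=C(\alpha,n,p)$.
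\begin{description}
\item[(i)] If $\alpha>1/2$ and $X\in\{R,\overline{R}\}$, then
$$\|S^X_\alpha(P[f])\|_{L^p_\omega}\leq C[\omega]_{A_p}^{\max\{1/2,1/(p-1)\}}\|f\|_{L^p_\omega}.$$
The exponent cannot be lowered for any choice of $\alpha$, $n$, $p$ and $X$.
\item[(ii)] If $\alpha>1$ and $P[f](0)=0$, then
$$\|f\|_{L^p_\omega}\leq C[\omega]_{A_p}^{\frac{1}{p-1}\max\{1/2,p-1\}}\sum_{X\in\{R,\overline{R}\}}\|S^X_\alpha(P[f])\|_{L^p_\omega}.$$
\end{description}
\end{theorem}

The proof of (i) in \cite{PWXZ} first establishes a weak type $(1,1)$ bound for a $g^*_\lambda$-function, through kernel smoothness estimates, a Calder\'on--Zygmund decomposition and a change of aperture. It then uses dyadic systems, the local mean oscillation formula and bounds for dilated sparse operators. General sparse domination principles \cite{Lo,LLO} can shorten the second half of such an argument, but they take weak type and oscillation estimates as input. Our proof uses none of these tools. We work with the larger square function
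$$\cS_\alpha(u)(\zeta)=\left(\int_{D_\alpha(\zeta)}\Big(|\grad u(z)|^2+(1-|z|^2)^2|u(z)|^2\Big)\frac{dv(z)}{(1-|z|^2)^{n+1}}\right)^{1/2},$$
where $\grad$ is the Bergman gradient, and reduce (i) to the following unweighted inequality.

\begin{lemma}\label{Key}
Let $\alpha>1/2$. For nonnegative $f,h\in L^1$, put $\cM(\zeta)=\sup_{B\ni\zeta}\av{f}_B^2\av{h}_B$. Then
$$\int_{\SN}\cS_\alpha(P[f])^2\,h\,d\sigma\leq C(\alpha,n)\int_{\SN}\cM\,d\sigma.$$
\end{lemma}

The idea is as follows. Let $u=P[f]$. By Fubini's theorem, we have to integrate $|\grad u|^2H$ over $\BN$, where $H$ is a local average of $h$. We factor
$$|\grad u|^2H=(u^2H)^{3/4}\cdot|\grad u|^2u^{-3/2}H^{1/4}.$$
The first factor is controlled pointwise by $\cM^{3/4}$. Since $x^{1/2}y^{1/4}$ is strictly concave, Green's formula shows that the second satisfies a Carleson condition with $\cM^{1/4}$ in place of a constant. A covering argument then multiplies the two bounds.

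Part (ii) is deduced by duality, as in \cite{PWXZ}. There the duality produces the full Bergman gradient, and a separate comparison theorem is needed to remove the tangential derivatives. We use instead an identity, Lemma \ref{Identity}, in which they never appear. For the optimality, the example in \cite{PWXZ} treats $n=1$ and $p\leq3$; we give two examples which cover all cases.

Several ideas are borrowed. The reduction to $p=3$ and the use of weighted maximal functions at that exponent come from \cite{CMP,Le2}. The function $\cM$ is a multilinear maximal function in the sense of \cite{LOPTT}. Integrals of such functions are comparable to sparse forms \cite{CDO}, so Lemma \ref{Key} is a counterpart of the quadratic sparse bounds in \cite{BBR}. Bellman functions were applied to area integrals, for $p=2$, in \cite{PW,BO}, and concave products of powers are a known source of Carleson conditions \cite{Be}. The covering argument is the usual proof of the Carleson embedding, cf.\ \cite{CMS}. Lemma \ref{Identity} is obtained by the classical multiplier method of Rellich. Testing optimality on power weights follows \cite{Bu,Le1,PWXZ}.

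Sections \ref{pre} and \ref{bergman} collect standard facts and the consequence of Green's formula that we need. Lemma \ref{Key} is proved in Section \ref{keyproof}, the radial identity in Section \ref{radial}, and Theorem \ref{Main} in Section \ref{mainproof}.

\section{Preliminaries}\label{pre}

\subsection{Notation}
The constants implicit in $\lesssim$, $\gtrsim$ and $\asymp$ depend at most on $\alpha$, $n$ and $p$. We write $p'=p/(p-1)$, $\omega'=\omega^{-1/(p-1)}$ and $\omega(E)=\int_E\omega\,d\sigma$. For $\omega\in A_p$ we have $[\omega']_{A_{p'}}=[\omega]_{A_p}^{1/(p-1)}$, and $L^p_\omega\subset L^1$ by H\"older's inequality. For a function $U$ on $\BN$ and $0<r<1$, let $U_r(\zeta)=U(r\zeta)$, $\zeta\in\SN$.

\subsection{Nonisotropic metric on $\SN$}\label{metric}
The function $d(z,a)=|1-\langle z,a\rangle|^{1/2}$ obeys the triangle inequality on $\overline{\BN}$ and is a metric on $\SN$. The balls $B(\zeta,r)=\{\eta\in\SN:d(\zeta,\eta)<r\}$ satisfy
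\begin{equation}\label{vol}
\sigma(B(\zeta,r))\asymp\min\{r,1\}^{2n};
\end{equation}
see \cite[Section 5.1]{R}. If $B=B(\zeta,r)$, then $cB$ means $B(\zeta,cr)$. For $z\in\BN$ write $z=|z|\zeta_z$ with $\zeta_z\in\SN$, and put
$$r_z=(1-|z|^2)^{1/2},\qquad B_z=B(\zeta_z,r_z),\qquad I_z=\{\zeta\in\SN:d(z,\zeta)<\sqrt{\alpha}\,r_z\}.$$
Thus $\zeta\in I_z$ exactly when $z\in D_\alpha(\zeta)$. From the definitions,
\begin{equation}\label{geo}
d(z,\zeta_z)=\frac{r_z}{\sqrt{1+|z|}}\leq r_z,\qquad r_z^2\leq2\,d(z,a)^2\quad(a\in\overline{\BN}).
\end{equation}
We use the Vitali lemma in the following form \cite[Theorem 1.2]{He}. Any family of balls with bounded radii has a countable disjoint subfamily such that every ball $B'$ of the family meets a selected ball $B$ whose radius is at least half that of $B'$. In particular, $B'\subset5B$.

\subsection{Maximal functions and extrapolation}
For a weight $\tau$, define as in \cite{NTV}
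$$M_\tau g(\zeta)=\sup_{B\ni\zeta}\frac{1}{\tau(5B)}\int_B|g|\tau\,d\sigma.$$
This operator is a contraction on $L^\infty$, and the Vitali lemma gives $\tau(\{M_\tau g>t\})\leq t^{-1}\|g\|_{L^1_\tau}$. By Marcinkiewicz interpolation,
\begin{equation}\label{Mtau}
\|M_\tau g\|_{L^3_\tau}\lesssim\|g\|_{L^3_\tau}\quad\text{uniformly in }\tau.
\end{equation}

Let $Mg(\zeta)=\sup_{B\ni\zeta}\av{|g|}_B$. Buckley's theorem \cite{Bu}, which holds on spaces of homogeneous type \cite{HPR}, states that the norm of $M$ on $L^p_\omega$ is $\lesssim[\omega]_{A_p}^{1/(p-1)}$. We need it only for the following case of the sharp Rubio de Francia extrapolation theorem \cite{DGPP,Du}. Since those papers work on $\mathbb{R}^n$, we recall the standard proof.

\begin{lemma}\label{Extra}
Let $F,f\geq0$ satisfy $\|F\|_{L^3_W}\lesssim[W]_{A_3}^{1/2}\|f\|_{L^3_W}$ for all $W\in A_3$. Then $\|F\|_{L^p_\omega}\lesssim[\omega]_{A_p}^{\max\{1/2,1/(p-1)\}}\|f\|_{L^p_\omega}$ for all $1<p<\infty$ and $\omega\in A_p$.
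\end{lemma}

\begin{proof}
Assume $\|f\|_{L^p_\omega}=1$. Given $g\geq0$ of norm one in $L^p_\omega$ or in $L^{p'}_{\omega'}$, let $L$ be twice the norm of $M$ on that space, and let $G=\sum_{k\geq0}L^{-k}M^kg$. Then $g\leq G$, the norm of $G$ is at most $2$, and $\av{G}_B\leq LG$ on every ball $B$.

If $p<3$, take $g=f\in L^p_\omega$ and $W=G^{p-3}\omega$. By H\"older's inequality,
$$\av{W}_B\av{W^{-1/2}}_B^2\leq L^{3-p}\av{G}_B^{p-3}\av{\omega}_B\cdot\av{G}_B^{3-p}\av{\omega'}_B^{p-1}\lesssim[\omega]_{A_p}^{2/(p-1)}.$$
Since $F^p\omega=(F^3W)^{p/3}(G^p\omega)^{1-p/3}$ and $f^3W\leq G^p\omega$, we get $\|F\|_{L^p_\omega}\lesssim\|F\|_{L^3_W}\lesssim[\omega]_{A_p}^{1/(p-1)}$.

If $p>3$, take any $g\geq0$ of norm one in $L^{p'}_{\omega'}$, so that $L\lesssim[\omega]_{A_p}$. Put $\theta=(p-3)/(p-1)$ and $W=G^\theta\omega^{1-\theta}$. Then
$$\av{W}_B\av{W^{-1/2}}_B^2\leq\av{G}_B^{\theta}\av{\omega}_B^{1-\theta}\cdot L^\theta\av{G}_B^{-\theta}\av{\omega'}_B^2\lesssim[\omega]_{A_p}.$$
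Since $FG=(F^3W)^{1/3}(G^{p'}\omega')^{2/3}$ and $f^3W=(f^p\omega)^{3/p}(G^{p'}\omega')^{1-3/p}$, we get $\int Fg\,d\sigma\lesssim\|F\|_{L^3_W}\lesssim[\omega]_{A_p}^{1/2}$. Now take the supremum over $g$.
\end{proof}

\subsection{Spherical harmonics}
Let $H(j,k)$ consist of the restrictions to $\SN$ of harmonic polynomials which are homogeneous of degree $j$ in $z$ and $k$ in $\overline{z}$. These spaces decompose $L^2$ orthogonally, and their linear span $\mathcal{P}$ is dense in $C(\SN)$ \cite[Chapter 12]{R}. Folland's formula (\cite{Fo}; see also \cite[Section 2]{EY}) states that for $Y\in H(j,k)$,
\begin{equation}\label{Folland}
P[Y](r\zeta)=\phi_{j,k}(r)Y(\zeta),\qquad\phi_{j,k}(r)=r^{j+k}\,\frac{{}_2F_1(j,k;j+k+n;r^2)}{{}_2F_1(j,k;j+k+n;1)}.
\end{equation}
In particular, $\phi_{j,k}(r)=\sum_{l\geq j+k}c_lr^l$ with $c_l\geq0$ and $\sum_lc_l=1$.

\section{Bergman gradient and Green's formula}\label{bergman}

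We refer to \cite{Sto} and \cite[Chapter 1]{Z} for the facts recalled here. With $\partial u=(\partial u/\partial z_i)_i$ and $\overline{\partial}u=(\partial u/\partial\overline{z}_i)_i$, the length of the gradient in the Bergman metric is given by
$$|\grad u|^2=\frac{2(1-|z|^2)}{n+1}\left(|\partial u|^2-|Ru|^2+|\overline{\partial}u|^2-|\overline{R}u|^2\right).$$
As $|Ru|\leq|z||\partial u|$ and $|\overline{R}u|\leq|z||\overline{\partial}u|$, we have
\begin{equation}\label{Xgrad}
(1-|z|^2)|Xu|\lesssim|\grad u|,\qquad\text{and hence}\qquad S^X_\alpha(u)\lesssim\cS_\alpha(u).
\end{equation}
The Laplace--Beltrami operator $\lap$ of this metric annihilates Poisson integrals. Both $\lap$ and the measure $d\lambda=(1-|z|^2)^{-n-1}dv$ are invariant under the involutive automorphism $\varphi_a$ exchanging $0$ and $a$, and $1-|\varphi_a(z)|^2=r_a^2r_z^2/d(z,a)^4$. Green's formula says that, for $\Theta\in\mathcal{C}^2(\BN)$, $0<r<1$ and a constant $c_n>0$,
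\begin{equation}\label{Green}
\Theta(0)-\int_{\SN}\Theta_r\,d\sigma=c_n\int_{|z|<r}(-\lap\Theta)(z)\left(\int_{|z|}^r\frac{(1-t^2)^{n-1}}{t^{2n-1}}\,dt\right)d\lambda(z).
\end{equation}

\begin{lemma}\label{Concave}
Let $u,w>0$ satisfy $\lap u=\lap w=0$ in $\BN$. Then for every $a\in\BN$,
$$\int_{\BN}|\grad u|^2u^{-3/2}w^{1/4}\,\frac{r_a^{2n}r_z^{2n}}{d(z,a)^{4n}}\,d\lambda(z)\lesssim u(a)^{1/2}w(a)^{1/4}.$$
\end{lemma}

\begin{proof}
Let $\Theta=u^{1/2}w^{1/4}$, $x=|\grad u|/u$ and $y=|\grad w|/w$. By the chain rule,
$$-\frac{\lap\Theta}{\Theta}=-\lap\log\Theta-|\grad\log\Theta|^2\geq\frac{x^2}{2}+\frac{y^2}{4}-\Big(\frac x2+\frac y4\Big)^2=\frac{x^2+(x-y)^2}{8}+\frac{y^2}{16}.$$
Thus $-\lap\Theta\geq\frac18|\grad u|^2u^{-3/2}w^{1/4}\geq0$. Apply \eqref{Green} to $\Theta\circ\varphi_a$, whose spherical means are positive, and let $r\to1$. The inner integral increases to a limit which is at least $\int_{|z|}^1(1-t^2)^{n-1}t\,dt=(1-|z|^2)^n/(2n)$. By invariance,
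$$\int_{\BN}(-\lap\Theta)(z)\,(1-|\varphi_a(z)|^2)^n\,d\lambda(z)\lesssim\Theta(a),$$
and the lemma follows.
\end{proof}

\section{Proof of Lemma \ref{Key}}\label{keyproof}

We may assume that $u=P[f]>0$. Define
$$H(z)=r_z^{-2n}\int_{I_z}h\,d\sigma,\qquad d\nu=|\grad u|^2u^{-3/2}H^{1/4}\,r_z^{2n}\,d\lambda.$$
Fubini's theorem gives
\begin{equation}\label{Fubini}
\int_{\SN}\cS_\alpha(u)^2h\,d\sigma=\int_{\BN}(u^2H)^{3/4}\,d\nu+\int_{\BN}u^2H\,r_z^2\,dv.
\end{equation}
For $a\in\BN$ let $T_a=\{z\in\BN:d(z,a)<6r_a\}$, and note that $a\in T_a$. If $z\in T_a$, then $r_z<9r_a$ by \eqref{geo}. The triangle inequality therefore yields
\begin{equation}\label{shadow}
I_z\subset KB_a\quad(z\in T_a),\qquad K=7+9\sqrt{\alpha}.
\end{equation}
Put $h_a=r_a^{-2n}\int_{KB_a}h\,d\sigma$, so that $H(a)\leq h_a$.

\subsection{A pointwise estimate}
Let $B^k=2^kKB_a$. By \eqref{geo}, $d(a,\eta)\gtrsim r_a$ for all $\eta\in\SN$, and $d(a,\eta)\geq2^kr_a$ if $k\geq1$ and $\eta\notin B^{k-1}$. Hence $P(a,\cdot)\lesssim r_a^{-2n}\sum_{k\geq0}2^{-4nk}\chi_{B^k}$. Since $\sigma(B^k)\lesssim(2^kr_a)^{2n}$, we obtain
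$$u(a)\lesssim\sum_{k\geq0}2^{-2nk}\av{f}_{B^k},\qquad h_a\lesssim2^{2nk}\av{h}_{B^k}\quad(k\geq0).$$
Therefore $u(a)h_a^{1/2}\lesssim\sum_k2^{-nk}\av{f}_{B^k}\av{h}_{B^k}^{1/2}$. Every $B^k$ contains $B_a$, so there is $C_0=C_0(\alpha,n)$ with
\begin{equation}\label{point}
u(a)^2H(a)\leq u(a)^2h_a\leq C_0\inf_{B_a}\cM.
\end{equation}
In particular $u(z)^2H(z)\leq C_0\cM(\zeta_z)$. In polar coordinates this bounds the last integral in \eqref{Fubini} by $C_0\int\cM\,d\sigma$.

\subsection{A Carleson condition}
We claim that
\begin{equation}\label{Carleson}
\nu(T_a)\lesssim\int_{B_a}\cM^{1/4}\,d\sigma\qquad(a\in\BN).
\end{equation}
If $h_a=0$, then $H=0$ on $T_a$ and the claim is trivial. Otherwise let $w=P[h\chi_{KB_a}]>0$, and note that $w(a)\lesssim h_a$. Since $P(z,\cdot)\geq(\alpha r_z)^{-2n}$ on $I_z$, the inclusion \eqref{shadow} gives $H\lesssim w$ on $T_a$. Also $r_z^{2n}\lesssim r_a^{2n}\cdot r_a^{2n}r_z^{2n}/d(z,a)^{4n}$ on $T_a$. By Lemma \ref{Concave}, \eqref{vol} and \eqref{point},
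$$\nu(T_a)\lesssim r_a^{2n}\,u(a)^{1/2}w(a)^{1/4}\lesssim\sigma(B_a)\big(u(a)^2h_a\big)^{1/4}\lesssim\int_{B_a}\cM^{1/4}\,d\sigma.$$

\subsection{The covering argument}
Fix $t>0$ and let $E=\{z\in\BN:u(z)^2H(z)>t\}$. By \eqref{point}, the balls $B_z$ with $z\in E$ lie in $\{C_0\cM>t\}$. Select disjoint balls $B_{a_i}$ among them by the Vitali lemma. For each $z\in E$ there is $i$ such that $B_z$ meets $B_{a_i}$ and $r_z\leq2r_{a_i}$. Then $d(z,a_i)<2r_z+2r_{a_i}\leq6r_{a_i}$ by \eqref{geo}. Thus $E\subset\bigcup_iT_{a_i}$, and \eqref{Carleson} gives
$$\nu(\{u^2H>t\})\lesssim\int_{\{C_0\cM>t\}}\cM^{1/4}\,d\sigma.$$
Multiplying by $t^{-1/4}$ and integrating over $t>0$, we arrive at
$$\int_{\BN}(u^2H)^{3/4}\,d\nu\lesssim\int_{\SN}\cM^{3/4}\cM^{1/4}\,d\sigma.$$
In view of \eqref{Fubini}, Lemma \ref{Key} is proved.\qed

\section{An identity for radial derivatives}\label{radial}

Let $N=R+\overline{R}$ and $T=R-\overline{R}$. On $u(re^{i\theta}\zeta)$ these operators act as $r\,\partial/\partial r$ and $-i\,\partial/\partial\theta$. A dot will denote $r\,d/dr$. Let $f\in L^1$, $u=P[f]$ and $Y\in H(j,k)$. From \eqref{Folland} and the symmetry $P(r\zeta,\eta)=P(r\eta,\zeta)$, we get
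$$\int_{\SN}u(re^{i\theta}\zeta)\overline{Y(\zeta)}\,d\sigma(\zeta)=e^{i(j-k)\theta}\phi_{j,k}(r)\int_{\SN}f\overline{Y}\,d\sigma.$$
So the $H(j,k)$-components of $u_r$, $(Nu)_r$ and $(Tu)_r$ equal that of $f$ multiplied, respectively, by
\begin{equation}\label{mult}
\phi_{j,k}(r),\qquad\dot\phi_{j,k}(r),\qquad(j-k)\phi_{j,k}(r).
\end{equation}

\begin{lemma}\label{Identity}
Let $f\in L^1$ with $\int f\,d\sigma=0$, let $g\in\mathcal{P}$, and put $u=P[f]$, $w=P[g]$. Then
$$\frac n2\int_{\SN}f\overline{g}\,d\sigma=\int_0^1\left(\int_{\SN}\Lambda_r\,d\sigma\right)\frac{dr}{r},$$
where
$$\Lambda=(1-|z|^2)\,Nu\,\overline{(w+Nw)}+\Big[(2n-2+|z|^2)\,Nu\,\overline{Nw}-|z|^2\,Tu\,\overline{Tw}\Big]\log\frac{1}{|z|}.$$
\end{lemma}

\begin{proof}
We may assume $g\in H(j,k)$. We may also assume $j+k\geq1$, since both sides vanish for constant $g$. Write $\phi=\phi_{j,k}$, $m=j-k$ and $s=r^2$. By \eqref{mult}, it suffices to show that
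\begin{equation}\label{scalar}
\int_0^1\Big\{(1-s)\dot\phi(\phi+\dot\phi)+\big[(2n-2+s)\dot\phi^2-sm^2\phi^2\big]\log\frac1r\Big\}\frac{dr}{r}=\frac n2.
\end{equation}
With $D=s\,d/ds$, the hypergeometric equation for $F(s)={}_2F_1(j,k;j+k+n;s)$ reads $(1-s)(D+j)(D+k)F+(n-1)DF=jkF$. In terms of $\phi$, this is
$$(1-s)(\ddot\phi-m^2\phi)+2(n-1)\dot\phi=\mu\phi,\qquad\mu=4jk+2(n-1)(j+k).$$
Set
$$\Phi=n\phi^2+(1-s)\phi\dot\phi,\qquad\Psi=(1-s)(\dot\phi^2-m^2\phi^2)-\mu\phi^2.$$
Using the equation and $\dot s=2s$, we find
$$\dot\Phi+\Psi=2(1-s)\dot\phi(\phi+\dot\phi),\qquad\dot\Psi=-2\big[(2n-2+s)\dot\phi^2-sm^2\phi^2\big].$$
Hence the expression in braces in \eqref{scalar} is $\frac r2\frac{d}{dr}(\Phi+\Psi\log r)$. As $r\to0$, both $\phi$ and $\dot\phi$ are $O(r)$, so $\Phi+\Psi\log r\to0$. As $r\to1$, we have $\phi\to1$, and $(1-r)\dot\phi=\sum_lc_l\,l(1-r)r^l\to0$ by dominated convergence. So $\Phi+\Psi\log r\to n$, which proves \eqref{scalar}.
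\end{proof}

\begin{lemma}\label{Dual}
Let $\alpha>1$, and let $f,g,u,w$ be as in Lemma \ref{Identity}. Then
$$\left|\int_{\SN}f\overline{g}\,d\sigma\right|\lesssim\sum_{X\in\{R,\overline{R}\}}\int_{\SN}S^X_\alpha(u)\,\cS_\alpha(w)\,d\sigma.$$
\end{lemma}

\begin{proof}
Put $U=(|Nu|^2+|Tu|^2)^{1/2}$ and $V=(|w|^2+|Nw|^2+|Tw|^2)^{1/2}$. Let $A(U)(\zeta)^2=\int_{D_\alpha(\zeta)}U^2r_z^{2-2n}dv$, and define $A(V)$ likewise. Then $A(U)\lesssim\sum_XS^X_\alpha(u)$, and $A(V)\lesssim\cS_\alpha(w)$ by \eqref{Xgrad}. Since $1-r^2\leq2\log(1/r)$, Lemma \ref{Identity} reduces the proof to
\begin{equation}\label{UV}
\int_0^1\int_{\SN}U_rV_r\,d\sigma\,\log\frac1r\,\frac{dr}{r}\lesssim\int_{\SN}A(U)A(V)\,d\sigma.
\end{equation}

Let $2\delta=1-1/\alpha$. By \eqref{geo}, $I_z\supset(\sqrt{\alpha}-1)B_z$, so $\sigma(I_z)\gtrsim r_z^{2n}$. The range $r>\delta$ therefore contributes to \eqref{UV} at most a constant times
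$$\int_{\BN}UV\,r_z^2\,dv\lesssim\int_{\SN}\int_{D_\alpha(\zeta)}UV\,r_z^{2-2n}\,dv\,d\sigma(\zeta)\leq\int_{\SN}A(U)A(V)\,d\sigma.$$

The power series of $\phi_{j,k}$ has nonnegative coefficients, so \eqref{mult} and Parseval's identity show that $\|U_r\|_{L^2}/r$ and $\|V_r\|_{L^2}$ are nondecreasing in $r$. Moreover, every $D_\alpha(\zeta)$ contains the shell $\{\delta<|z|<2\delta\}$. For $r\leq\delta$ it follows that
$$\|U_r\|_{L^2}\lesssim r\inf_{\SN}A(U),\qquad\|V_r\|_{L^2}\lesssim\inf_{\SN}A(V).$$
As $\log(1/r)$ is integrable, the Cauchy--Schwarz inequality settles this range too.
\end{proof}

\section{Proof of Theorem \ref{Main}}\label{mainproof}

\subsection{The upper bound}
By \eqref{Xgrad}, it suffices to show that
\begin{equation}\label{upper}
\|\cS_\alpha(P[f])\|_{L^p_\omega}\lesssim[\omega]_{A_p}^{\max\{1/2,1/(p-1)\}}\|f\|_{L^p_\omega}.
\end{equation}
By subadditivity we may take $f\geq0$, and by Lemma \ref{Extra} we may take $p=3$. Let $g\geq0$ with $\|g\|_{L^3_\omega}=1$, and put $h=g\omega$ and $\tau=\omega^{-1/2}$. Every ball satisfies $\tau(5B)^2\omega(5B)\lesssim[\omega]_{A_3}\sigma(B)^3$, so
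$$\cM\lesssim[\omega]_{A_3}\,\big(M_\tau(f/\tau)\big)^2\,M_\omega g.$$
Since $\tau^{2/3}\omega^{1/3}=1$, Lemma \ref{Key}, H\"older's inequality and \eqref{Mtau} give
$$\int_{\SN}\cS_\alpha(P[f])^2g\,\omega\,d\sigma\lesssim[\omega]_{A_3}\|M_\tau(f/\tau)\|_{L^3_\tau}^2\|M_\omega g\|_{L^3_\omega}\lesssim[\omega]_{A_3}\|f\|_{L^3_\omega}^2.$$
Taking the supremum over $g$ proves \eqref{upper}.

\subsection{The converse inequality}
Let $\alpha>1$ and $\int f\,d\sigma=P[f](0)=0$. For $g\in\mathcal{P}$, apply Lemma \ref{Dual}, H\"older's inequality, and \eqref{upper} on $L^{p'}_{\omega'}$. This gives
$$\left|\int_{\SN}f\overline{g}\,d\sigma\right|\lesssim[\omega']_{A_{p'}}^{\max\{1/2,p-1\}}\|g\|_{L^{p'}_{\omega'}}\sum_{X\in\{R,\overline{R}\}}\|S^X_\alpha(P[f])\|_{L^p_\omega}.$$
Since $\mathcal{P}$ is dense in $L^{p'}_{\omega'}$ and $[\omega']_{A_{p'}}=[\omega]_{A_p}^{1/(p-1)}$, part (ii) follows.

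\subsection{Optimality of the exponent}
Suppose that the inequality in (i) holds with an exponent $\gamma$. We may assume $\gamma\geq0$, as $[\omega]_{A_p}\geq1$. By conjugation we may take $X=R$. Since $S^R_\alpha$ increases with $\alpha$, we may also take $1/2<\alpha\leq2/3$.

Let $e=(1,0,\dots,0)$ and $\psi(\zeta)=d(\zeta,e)^{\varepsilon-2n}$, where $0<\varepsilon\leq1$. All constants below are independent of $\varepsilon$. Integrating the distribution function and using \eqref{vol}, we get
\begin{equation}\label{mass}
\psi(B(e,t))\asymp t^\varepsilon/\varepsilon\qquad(0<t\leq6).
\end{equation}
It follows that $\av{\psi}_B\lesssim\varepsilon^{-1}\inf_B\psi$ for every ball $B=B(\zeta,t)$, $t\leq2$. Indeed, if $d(\zeta,e)\geq2t$, then $\psi$ is comparable to a constant on $B$; otherwise $B\subset B(e,3t)$ and \eqref{mass} applies. Consequently,
\begin{equation}\label{char}
[\psi]_{A_p}\lesssim\varepsilon^{-1},\qquad[\psi^{1-p}]_{A_p}\lesssim\varepsilon^{1-p}.
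\end{equation}

Let $3\kappa=\sqrt{\alpha}-\sqrt{1/2}$ and $\Omega_t=\{z\in\BN:t<r_z<2t,\ \zeta_z\in B(e,\kappa t)\}$. By \eqref{geo}, there is $t_0=t_0(\alpha)\in(0,1/4]$ such that $d(z,\zeta_z)\leq(\sqrt{1/2}+\kappa)r_z$ when $r_z<2t_0$. For $0<t\leq t_0$, the triangle inequality and polar coordinates then give
\begin{equation}\label{box}
\Omega_t\subset D_\alpha(\zeta)\ \text{ for all }\zeta\in B(e,\kappa t),\qquad\int_{\Omega_t}r_z^{2-2n}\,dv\asymp t^4.
\end{equation}

\emph{Proof that $\gamma\geq1/2$.} The holomorphic function $u(z)=(1-z_1)^{i}$ satisfies $|u|\asymp1$, so $u=P[f]$ with $|f|\lesssim1$. On $\Omega_t\subset D_\alpha(e)$ we have $|1-z_1|<4\alpha t^2\leq1/6$, and hence
$$|Ru(z)|=\frac{|z_1||u(z)|}{|1-z_1|}\gtrsim t^{-2}.$$
Take $\varepsilon=1/J$ with $J$ a positive integer. Summing over the disjoint sets $\Omega_{2^{-j}t_0}$, $1\leq j\leq J$, we see from \eqref{box} that $S^R_\alpha(u)^2\gtrsim J$ on $B(e,2^{-J}\kappa t_0)$. By \eqref{mass}, this ball has $\psi$-measure comparable to $\psi(\SN)$. Thus $\|S^R_\alpha(u)\|_{L^p_\psi}\gtrsim\varepsilon^{-1/2}\|f\|_{L^p_\psi}$. By \eqref{char}, $\varepsilon^{-1/2}\lesssim\varepsilon^{-\gamma}$, and so $\gamma\geq1/2$.

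\emph{Proof that $\gamma\geq1/(p-1)$.} Take $f=\psi$ and $\omega=\psi^{1-p}$, so that $f^p\omega=\psi$. Differentiation gives
$$RP(z,\eta)=nP(z,\eta)\left(\frac{1}{1-\langle z,\eta\rangle}-\frac{1}{r_z^2}\right).$$
Let $z\in\Omega_t$ with $t\leq t_0$. If $\eta\in B(e,\kappa t)$, then $z\in D_\alpha(\eta)$, so
$$\re\frac{1}{1-\langle z,\eta\rangle}\geq\frac{1-|z|}{\alpha^2r_z^4}\geq\frac{9}{8r_z^2},\qquad\text{and hence}\qquad\re RP(z,\eta)\gtrsim t^{-2n-2}.$$
For all other $\eta$, we have $\psi(\eta)\lesssim t^{\varepsilon-2n}$ and $|RP(z,\eta)|\lesssim t^{-2}P(z,\eta)$. Using \eqref{mass} and $P[1]=1$, we obtain
$$\re RP[f](z)\geq(c/\varepsilon-C)\,t^{\varepsilon-2n-2}\qquad(z\in\Omega_t),$$
with $c,C>0$ depending only on $\alpha$ and $n$. For $0<d(\zeta,e)<\kappa t_0/2$, choose $t=2d(\zeta,e)/\kappa$. Then \eqref{box} yields $S^R_\alpha(P[f])(\zeta)\gtrsim\varepsilon^{-1}f(\zeta)$ once $\varepsilon\leq c/(2C)$. By \eqref{mass},
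$$\|S^R_\alpha(P[f])\|_{L^p_\omega}\gtrsim\varepsilon^{-1}\|f\|_{L^p_\omega}.$$
Now \eqref{char} gives $\varepsilon^{-1}\lesssim\varepsilon^{-\gamma(p-1)}$, and so $\gamma\geq1/(p-1)$. Theorem \ref{Main} is proved.\qed

\end{document}
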